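\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\hb}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[Polyhedral blowup]{Polyhedral blowup for nonlinear heat equations involving a supercritical gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
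$$\partial_tu=\Delta u-|\nabla u|^q+f(u),\qquad x\in\R^N,$$
with $f(u)=e^u$ and $q>2$, or with $f(u)=u^p$ and $\frac{2p}{p+1}<q<p$. For smaller $q$, the known stable blowup profiles are radial and universal. We show that both properties fail in the supercritical range. We treat, without symmetry, all solutions whose growth stays strictly below that of the ODE, a class which includes large data with a nondegenerate maximum. At each blowup point, the final profile is an explicit function of the support function of a closed set of unit vectors. Outside a set of data of codimension one, there is a single blowup point and at most $N+1$ such vectors, so that the profile is polyhedral. The radial profile has infinite codimension. Arbitrarily small perturbations of a radial solution produce, on open sets of data, profiles close to any prescribed simplex. The proof rests on a semiconvexity estimate in space, time and initial data which holds up to the blowup time.
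\end{abstract}

\maketitle

\section{Introduction.}

This paper is concerned with the blowup of solutions to
\begin{equation}\label{eq}
\partial_tu=\Delta u-|\nabla u|^q+f(u),\qquad u(0)=u_0,
\end{equation}
in $\R^N$, $N\ge1$, in the two cases
$$\text{(E)}\quad f(u)=e^u,\ \ q>2;\qquad\qquad \text{(P)}\quad f(u)=u_+^p,\ \ p>1,\ \ \tfrac{2p}{p+1}<q<p.$$
For nonnegative data, (P) is the equation of Chipot and Weissler \cite{CW89}. Case (E) is the equation $\partial_tU=\Delta U+\alpha|\nabla U|^r+e^U$ of Ghoul, Nguyen and Zaag \cite{GNZ17}, with $\alpha<0$ and $r>2$. The values $q=2$ and $q=\frac{2p}{p+1}$ are critical, in the sense that the gradient term then scales like the Laplacian. For other values, scaling reduces any negative coefficient of the gradient term to $-1$.

We take the data in the affine space $\Xc=u_*+X$. Here $X=C^1_0(\R^N)$ consists of the $C^1$ functions which vanish at infinity together with their gradient, $u_*=-\ln(1+|x|^2)$ in case (E), and $u_*=0$ in case (P). The maximal existence time is denoted by $T=T(u_0)$.

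Let us recall how the gradient term is known to affect blowup. In its absence, there is a stable blowup profile, which is radial and independent of the data (Bressan \cite{Bre92}, Bricmont and Kupiainen \cite{BK94}, Merle and Zaag \cite{MZ97}). A subcritical gradient term changes neither the rate (Souplet and Tayachi \cite{ST01}) nor this profile (Ebde and Zaag \cite{EZ11}). A critical one does change the profile. Self-similar solutions were found by Souplet, Tayachi and Weissler \cite{STW96}, and new stable profiles were constructed by Tayachi and Zaag \cite{TZ19} and in \cite{GNZ17}. These profiles are still radial and universal.

Much less is known in the supercritical range; see the survey \cite{Sou01} and the book \cite{QS19}. Kawohl and Peletier \cite{KP89} related (P) with $q=2$ to a dead-core problem. For radially decreasing solutions of (P), Chleb\'ik, Fila and Quittner \cite{CFQ03} proved single-point blowup and estimated the final profile, in which the exponent $\frac q{p-q}$ appears. To our knowledge, no stable profile has been identified in this range.

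Our aim is to find the stable profiles. They are best described through the function $h=\int_u^\infty f^{-1/q}$, that is, for $u\geq 2$,
\begin{equation}\label{defh}
h=q\,e^{-u/q}\ \ \text{in case (E)},\qquad h=\tfrac q{p-q}\,u^{-\frac{p-q}q}\ \ \text{in case (P)}.
\end{equation}
Blowup of $u$ is vanishing of $h$. Let $\Oc$ be the set of $u_0\in\Xc$ such that $T<\infty$ and, for some $\eta>0$ and $C>0$,
\begin{equation}\label{classO}
\partial_tu\le(1-\eta)f(u)+C\quad\text{in $\R^N$, for all $t<T$ close to $T$.}
\end{equation}
Equivalently, $\limsup_{u\to\infty}\partial_tu/f(u)<1$ (see Lemma \ref{lem:grad}). Thus we only leave out the solutions which grow as fast as the ODE $u'=f(u)$ along some sequence of points.

\begin{theorem}[\textbf{Existence of a convex blowup profile}]\label{th1}
Let $u_0\in\Oc$. The blowup set is compact and nonempty, and near it $h$ is Lipschitz up to $t=T$. For each blowup point $x_0$, there are a closed set $K=K(x_0)\subset\Sp$ with $0\in\conv K$ and a bounded upper semicontinuous function $c$ on $K$ such that
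\begin{equation}\label{profile}
h(x_0+y,T-\tau)=\max_{\theta\in K}\big\{\theta\cdot y+c(\theta)\tau\big\}+o(|y|+\tau)\qquad\text{as }(y,\tau)\to(0,0^+).
\end{equation}
\end{theorem}

The final profile is therefore given by the support function of $K$, and it determines $K$. After rescaling, the sets where $u(\cdot,T)$ is large converge locally to $\{y:\theta\cdot y\le1\text{ for all }\theta\in K\}$, a convex set circumscribed about the unit ball. We call the elements of $K$ the \emph{faces} of the profile.

We say that a subset of $\Xc$ has \emph{codimension at least $j$} if it is covered by countably many closed sets $\mathcal F$, each admitting a finite dimensional subspace $X_0\subset X$ such that all the slices $\mathcal F\cap(v+X_0)$ have Hausdorff dimension at most $\dim X_0-j$. If $j\ge1$, such a set is meager, and negligible in the sense of prevalence \cite{HSY92}. Our main results are the next two theorems.

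\begin{theorem}[\textbf{The generic profile is polyhedral}]\label{th2}\
\begin{itemize}
\item[(i)] Let $n\ge N+2$. The set of $u_0\in\Oc$ such that $K(x_0)$ has at least $n$ elements at some blowup point has codimension at least $n-N-1$.
\item[(ii)] The set of $u_0\in\Oc$ with more than one blowup point has codimension at least $1$.
\end{itemize}
Hence, for all $u_0\in\Oc$ outside a set of codimension at least one, there is a single blowup point $x_0$, and there are unit vectors $\theta_1,\dots,\theta_n$ with $2\le n\le N+1$ such that
$$h(x_0+y,T)=\max(\theta_1\cdot y,\dots,\theta_n\cdot y)+o(|y|).$$
\end{theorem}

For $N\ge2$, the radial profile $K=\Sp$ thus has infinite codimension. The following theorem tells into what it breaks. It is stated for solutions with the rate
\begin{equation}\label{rate}
C^{-1}(T-t)\le\min_xh(x,t)\le C(T-t)\qquad\text{for $t$ close to $T$.}
\end{equation}

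\begin{theorem}[\textbf{Symmetry breaking and stability of simplices}]\label{th3}
Let $N\ge2$, and let $u_0\in\Oc$ be radially nonincreasing and satisfy \eqref{rate}. Then $0$ is the only blowup point and $K(0)=\Sp$. Let $\Theta\subset\Sp$ be the vertex set of a simplex, of dimension between $1$ and $N$, which contains $0$ in its relative interior, and let $\eta>0$. There is an open set $\mathcal U\subset\Oc$, with $u_0\in\overline{\mathcal U}$, such that for all data in $\mathcal U$ and all their blowup points $x_0$, the Hausdorff distance from $K(x_0)$ to $\Theta$ is less than $\eta$.
\end{theorem}

If $\Theta$ has $N+1$ points and $\eta$ is small, the two theorems show that generic data in $\mathcal U$ produce exactly $N+1$ faces. In the plane, for instance, the hot spot is then a triangle, and its angles depend on the data. There is no universal profile. The hypotheses are met by large data:

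\begin{proposition}[\textbf{Size of the class $\Oc$}]\label{prop:O}
Let $\varphi\in X$ be positive.
\begin{itemize}
\item[(i)] Assume that $\varphi\in C^3_b$, that $|\nabla\varphi|+|\Delta\varphi|\le C\varphi$, and that $\Delta\varphi<0$ wherever $\varphi$ attains its maximum. Then $u_*+\lambda\varphi\in\Oc$ for all large $\lambda$.
\item[(ii)] If $u_0\in\Oc$, then $u_0+s\varphi$ is an interior point of $\Oc$ for all small $s>0$. For almost every such $s$, the corresponding solution satisfies \eqref{rate}.
\end{itemize}
\end{proposition}

\begin{remark}
By (ii), the interior of $\Oc$ is dense in $\Oc$. The choice $\varphi=(1+|x|^2)^{-1}$ gives data to which Theorem \ref{th3} applies.
\end{remark}

\begin{remark}
By \eqref{profile}, every solution in $\Oc$ blows up with type II. Indeed, $e^{u(x_0,t)}\ge C^{-1}(T-t)^{-q}$ in case (E), and $u(x_0,t)\ge C^{-1}(T-t)^{-q/(p-q)}$ in case (P), where $\frac q{p-q}>\frac1{p-1}$. No Sobolev exponent plays any role.
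\end{remark}

\begin{remark}
We expect blowup outside $\Oc$ to require a degenerate maximum or some other coincidence, so that $\Oc$ should be dense among all blowup data. We do not prove this. Our genericity statements concern $\Oc$.
\end{remark}

\begin{remark}
The closest analogue of Theorem \ref{th2} that we know of is the work of Angenent and Aronson \cite{AA03} on a first order equation. They show that a planar hole which is filled according to the eikonal equation generically closes as a triangle or as an eye. In our setting there is diffusion and no representation formula, and the polyhedron is the final profile itself.
\end{remark}

We now describe the proof. With a continuum of stable profiles, there is no single object to linearize around, and we do not use the constructive method of \cite{BK94,MZ97,GNZ17}. We regard $h$ as a function of space, time and the initial data, and proceed in three steps.
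\begin{itemize}
\item[-] This function is Lipschitz and semiconvex up to the blowup time. The proof uses supersolutions of the linearized equation which contain a term in $|\nabla h|^2$, in the spirit of Bernstein's method. The comparison of $\partial_tu$ with $f(u)$ goes back to Friedman and McLeod \cite{FM85}.
\item[-] Perturbations of the data can move the faces independently of each other. This follows from backward uniqueness and a positivity argument of Korovkin type.
\item[-] Each face imposes one condition, while the blowup point and time supply only $N+1$ parameters. This kind of count is familiar from the singular sets of convex functions \cite{Zaj79}, and from the results of Ma\~n\'e \cite{Man96} and of Bernard and Contreras \cite{BC08} on generic Lagrangians.
\end{itemize}

Section \ref{sec2} explains the result formally and transforms the equation. Section \ref{sec3} proves the theorems from two technical propositions, which are established in Section \ref{sec4}. Appendix \ref{app} deals with large data.

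\section{Formulation of the problem.}\label{sec2}

\subsection{A formal analysis.}
Where $u\ge2$, the function \eqref{defh} solves
\begin{equation}\label{eqh}
\partial_th=\Delta h-a\frac{|\nabla h|^2}h+b\,h^{-k}\big(|\nabla h|^q-1\big).
\end{equation}
Here $a=1$ in case (E), $a=\frac p{p-q}$ in case (P), $b>0$ is a constant and $k=a(q-1)$. In both cases, the supercritical condition on $q$ is exactly
$$k>1.$$
If $h$ and $|x-x_0|$ are of size $\eps$, the first two terms on the right of \eqref{eqh} are of size $\eps^{-1}$, and the last one has the much larger coefficient $\eps^{-k}$. Unless $\partial_th$ is of order $h^{-k}$, as it is for the ODE, we expect $|\nabla h|\approx1$. In a region $\{h<h_0\}$, the function $h_0-h$ is then close to the distance to the boundary. Blowup occurs when this region first contains a ball of radius $h_0$, and the faces are the directions of the contact points. A largest inscribed ball typically has at most $N+1$ contact points. Diffusion rounds off the edges over a width $h^k\ll h$, which is too thin to restore symmetry. The proofs do not rely on this heuristic.

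\subsection{Transformation of the problem.}
Fix a smooth nondecreasing function $G\ge1$, constant on $(-\infty,0]$, such that $G^q\ge f$, with equality on $[2,\infty)$. We extend \eqref{defh} by setting
$$h=\int_u^\infty\frac{ds}{G(s)},\qquad P=\nabla h=-\frac{\nabla u}{G(u)},\qquad m=G(u)^{q-1}.$$
Then $\partial_th=\Delta h+m|P|^q-G'(u)|P|^2-f(u)/G(u)$. For $u\ge2$ we have $G'(u)=a/h$ and $m=bh^{-k}$, which gives \eqref{eqh}. The linearized operators for $u$ and for $h$ are
$$\Lc=\partial_t-\Delta+q|\nabla u|^{q-2}\nabla u\cdot\nabla-f'(u),\qquad \Mc=\Mc_0-V,\qquad\Mc_0=\partial_t-\Delta-B\cdot\nabla,$$
and they are related by $\Lc(G(u)\phi)=G(u)\Mc\phi$. With the notation
$$\nu=m/h,\qquad d=1-|P|^q,\qquad\zeta=\partial_tu/f(u),$$
we have, where $u\ge2$,
\begin{equation}\label{coef}
B=qm|P|^{q-2}P-\frac{2aP}h,\qquad V=k\nu d+\frac{a|P|^2}{h^2},\qquad m(d-\zeta)=\Delta h-\frac{a|P|^2}h,
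\end{equation}
and
\begin{equation}\label{M0h}
\Mc_0h=-m\big(1+(q-1)|P|^q\big)+a|P|^2/h .
\end{equation}
Note that $h^{-2}=b^{-1}\nu h^{k-1}$ there. The coefficients $B$ and $V$ are bounded on any set where $P$ is bounded and $u$ is bounded above.

We use the following standard facts (see \cite{QS19}). Problem \eqref{eq} is well posed for data in $\Xc+\R$, and the comparison principle holds. If $u_0\in\Xc$, then $u(t)\in\Xc$. On compact subintervals of $(0,T)$, the functions $\nabla u$ and $\partial_tu$ are bounded classical solutions of $\Lc\psi=0$, and they depend continuously on $u_0$ in the uniform norm. On such intervals, $(x,t,u_0)\mapsto u(x,t)$ is of class $C^{1,\kappa}$ for some $\kappa>0$, uniformly in $x$ and locally uniformly in $u_0$. The maximum principle will only be applied on compact subintervals of $[0,T)$, where all coefficients and functions are bounded.

\section{Proof of the theorems without technical details.}\label{sec3}

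For $\xi=(x,t,v)\in\R^N\times\R\times\Xc$ with $0<t<T(v)$, let $\hb(\xi)$ be the value at $(x,t)$ of the function $h$ generated by the data $v$. Its derivative is $\hb'(\xi)=(\nabla h,\partial_th,\ell_\xi)$, where $\ell_\xi\in X^*$.

\begin{proposition}[\textbf{Semiconvexity up to the blowup time}]\label{prop:sc}
Let $u_0\in\Oc$. There are an open ball $\Vc\ni u_0$, times $t_1<T(u_0)<t_2$, and positive constants $C,R,\eta,\kappa$ and $\gamma<k-1$, such that $T>t_1$ on $\Vc$ and the following holds on
$$\Dc=\{(x,t,v):\ v\in\Vc,\ t_1\le t<\min(T(v),t_2)\}.$$
\begin{itemize}
\item[(i)] $\partial_tu\le(1-\eta)f(u)+C$ and $|\nabla h|\le1+Ch^\gamma$. Moreover, $h\ge1/C$ for $|x|\ge R$.
\item[(ii)] $\|\hb'\|\le C$, and $\hb$ is Lipschitz on $\Dc$.
\item[(iii)] For all $\xi,\xi'\in\Dc$,
\begin{equation}\label{sc}
\hb(\xi')\ge\hb(\xi)+\hb'(\xi)(\xi'-\xi)-C|\xi'-\xi|^{1+\kappa}.
\end{equation}
\end{itemize}
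\end{proposition}

We call $(\Vc,t_1,t_2)$ a \emph{chart} around $u_0$. A chart may be shrunk. We can therefore take $\Vc$ in a countable base and $t_1,t_2$ rational, so that only countably many charts are needed.

By (ii), $\hb$ extends to $\overline\Dc$, and \eqref{sc} holds for $\xi'\in\overline\Dc$. If $v\in\Vc$ and $T(v)<t_2$, then $v\in\Oc$ by (i). Its blowup points are the zeros $x_0$ of $\hb(\cdot,T(v),v)$, which form a nonempty compact set. We call $\xi_0=(x_0,T(v),v)$ a \emph{singular point} of the chart.

For a singular point $\xi_0$, let $\Gamma(\xi_0)$ be the set of weak-$*$ limits
$$\Lambda=(\theta,-c,\ell)=\lim\hb'(\xi_n),\qquad\xi_n\in\Dc,\quad\xi_n\to\xi_0,\quad|\theta|=1.$$
Since $X$ is separable, a diagonal argument shows that $\Gamma(\xi_0)$ is weak-$*$ compact. It also shows that $\Gamma$ has a closed graph: if singular points $\xi_n$ tend to $\xi_0$, then limits of elements of $\Gamma(\xi_n)$ belong to $\Gamma(\xi_0)$.

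\begin{lemma}[\textbf{Expansion at a singular point}]\label{lem:exp}
The set $\Gamma(\xi_0)$ is nonempty, and
\begin{equation}\label{supp}
\hb(\xi)\ge\Lambda(\xi-\xi_0)-C|\xi-\xi_0|^{1+\kappa}\qquad\text{for all }\Lambda\in\Gamma(\xi_0),\ \xi\in\overline\Dc.
\end{equation}
If $\xi_n=\xi_0+\eps_n\omega_n\in\overline\Dc$, with $\eps_n\to0^+$ and $\omega_n\to\omega$, then $\hb(\xi_n)/\eps_n\to\max_{\Lambda\in\Gamma(\xi_0)}\Lambda(\omega)$.
\end{lemma}

\begin{proof}
Inequality \eqref{supp} is a limit of \eqref{sc}, and it bounds $\hb(\xi_n)/\eps_n$ from below. For the upper bound, we may assume by continuity that $\xi_n=(x_n,t_n,v_n)\in\Dc$. Let $r=\eps_n^{1+\gamma}$, and let $L$ be a Lipschitz constant of $\hb$. Let $x_n'$ maximize $\hb(x,t_n,v_n)-L|x-x_n|^2/r$, and put $\xi_n'=(x_n',t_n,v_n)$. Then $|x_n'-x_n|\le r$, and at $\xi_n'$ we have $\Delta h\le C/r$ and $h\le C\eps_n$. By \eqref{eqh},
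$$1-|\nabla h|^q\le Ch^k(1/r+1)\le C\eps_n^{k-1-\gamma}\quad\text{at }\xi_n'.$$
Together with Proposition \ref{prop:sc}(i), this gives $|\nabla h|\to1$ along $\xi_n'$. Hence every subsequential limit of $\hb'(\xi_n')$ lies in $\Gamma(\xi_0)$. The choice $\omega_n=(0,-1,0)$ shows that this set is nonempty. Finally, \eqref{sc} at $\xi_n'$, evaluated at $\xi_0$, gives
$$\hb(\xi_n)\le\hb(\xi_n')+Lr\le\hb'(\xi_n')(\xi_n'-\xi_0)+o(\eps_n).\qedhere$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Let $K$ be the set of first components of elements of $\Gamma(\xi_0)$. For $\theta\in K$, let $c(\theta)$ be the largest $c$ such that $(\theta,-c,\ell)\in\Gamma(\xi_0)$ for some $\ell$. Lemma \ref{lem:exp} with $\omega=(y,-\tau,0)$ gives \eqref{profile}. Since $h\ge0$, the support function of $K$ is nonnegative, that is, $0\in\conv K$.
\end{proof}

The second technical result describes the effect of a perturbation of the data.

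\begin{proposition}[\textbf{Control of the faces by the data}]\label{prop:ctrl}
Let $u_0\in\Oc$ and $\eta>0$.
\begin{itemize}
\item[(i)] For $\chi\in C^2_c(\R^N)$, there are $\varphi\in X$ and a chart around $u_0$ in which $|\ell_\xi(\varphi)-\chi(x)|\le\eta$ for all $\xi=(x,t,v)\in\Dc$.
\item[(ii)] If $\varphi\in X$ is positive, there are $c_0>0$ and a chart around $u_0$ in which $\ell_\xi(\varphi)\le-c_0$ whenever $|x|\le R$.
\item[(iii)] For $\chi\in C(\Sp)$, there is $\varphi\in X$ such that $|\ell(\varphi)-\chi(\theta)|\le\eta$ for all $(\theta,-c,\ell)\in\Gamma(\xi_0)$ and all singular points $\xi_0=(x_0,T(u_0),u_0)$.
\end{itemize}
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
(i) Fix a chart and $\varphi_1,\dots,\varphi_n$ in a countable dense subset of $X$. Let $\mathcal A$ be the set of singular points $\xi_0$ of the chart which admit $\Lambda_1,\dots,\Lambda_n\in\Gamma(\xi_0)$ whose last components satisfy
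\begin{equation}\label{dual}
|\ell_i(\varphi_j)-\delta_{ij}|\le\tfrac1{2n}.
\end{equation}
If $\theta_1,\dots,\theta_n$ are distinct faces at a blowup point, we can apply Proposition \ref{prop:ctrl}(iii) to functions $\chi_j$ with $\chi_j(\theta_i)=\delta_{ij}$. So the countably many sets $\mathcal A$ contain all singular points with at least $n$ faces.

Take two points $\xi_0=(z,v)$ and $\xi_0'=(z',v')$ of $\mathcal A$, where $z,z'\in\R^{N+1}$. Let $\alpha\in\R^n$, and write $v'-v=\sum\alpha_j\varphi_j+w$. Choose $i$ with $|\alpha_i|=|\alpha|_\infty$. Exchanging the two points if necessary, we may assume that $\alpha_i\ge0$. Then $\ell_i(\sum\alpha_j\varphi_j)\ge\frac12|\alpha|_\infty$ by \eqref{dual}. Since $\hb(\xi_0')=0$, inequality \eqref{supp} for $\Lambda_i$ gives
\begin{equation}\label{graph}
|\alpha|_\infty\le C\big(|z'-z|+\|w\|+|\xi_0'-\xi_0|^{1+\kappa}\big).
\end{equation}
This inequality persists on $\overline{\mathcal A}$. As $z$ stays in a compact set, the projection $\mathcal F$ of $\overline{\mathcal A}$ to $\Xc$ is closed.

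Let $X_0$ be the span of the $\varphi_j$. If $\mathcal A\neq\emptyset$, it has dimension $n$ by \eqref{dual}. Over a slice $v+X_0$ we can take $w=0$. For nearby points, the last term of \eqref{graph} is then absorbed, and $|\alpha|_\infty\le C|z'-z|$. Hence $\mathcal F\cap(v+X_0)$ is a countable union of Lipschitz images of subsets of $\R^{N+1}$. Its dimension is at most $N+1=\dim X_0-(n-N-1)$.

(ii) Suppose that there are two blowup points. Enclose them in disjoint closed balls $B_1,B_2$ with rational centers and radii. By Proposition \ref{prop:ctrl}(i), there are a chart and $\varphi_1,\varphi_2$ in our dense set such that $|\ell_\xi(\varphi_j)-\delta_{ij}|\le\frac14$ for all $\xi\in\Dc$ with $x\in B_i$. There are countably many such choices. For one of them, let $\mathcal A$ be the set of pairs $(T(v),v)$, with $v\in\Vc$ and $T(v)<t_2$, such that both balls contain a blowup point.

For two such pairs $(T,v)$ and $(T',v')$, write $v'-v=\alpha_1\varphi_1+\alpha_2\varphi_2+w$. As before we may assume $\alpha_i=|\alpha|_\infty$. Let $x'\in B_i$ be a blowup point for $v'$. Apply \eqref{sc} with $\xi=(x',t,v)$ and $\xi'=(x',T',v')$, and let $t\to T$. Since $\hb(\xi)\ge0=\hb(\xi')$, we get \eqref{graph} with $z,z'$ replaced by $T,T'$. The same argument then shows that the slices parallel to the plane spanned by $\varphi_1,\varphi_2$ have dimension at most $1$.

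For the last assertion of the theorem, take $n=N+2$ in (i). Since $0\in\conv K$, the set $K$ has at least two elements.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:O}(ii)}]
We work in the chart given by Proposition \ref{prop:ctrl}(ii). Let $x_0$ be a blowup point of $u$, and let $v=u_0+s\varphi'$, with $s>0$ small and $\varphi'$ close to $\varphi$. If $T(v)\ge T=T(u_0)$, then \eqref{sc} at $(x_0,t,v)$, evaluated at $(x_0,t,u_0)$, gives $h(x_0,t)\ge c_0s/2-Cs^{1+\kappa}$ for $t_1\le t<T$. This is impossible as $t\to T$. Hence $T(v)<T$ and $v\in\Oc$. These data $v$ form an open set.

Let $T_s$ and $h_s$ correspond to $u_0+s\varphi$. The function $s\mapsto T_s$ is nonincreasing, so it has a finite derivative at almost every $s$. Fix such an $s$, and $L>|dT_s/ds|$. For $t<T_s$ close to $T_s$, put $s'=s+(T_s-t)/L$. Then $T_{s'}>t$, and for $|x|\le R$,
$$h_s(x,t)\ge h_{s'}(x,t)+c_0(s'-s)\ge c_0(T_s-t)/L.$$
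For $|x|\ge R$, $h_s$ is bounded below. This proves the lower bound in \eqref{rate}. The upper bound is the Lipschitz estimate.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
The solution is radially nonincreasing, so $\xi_0=(0,T,u_0)$ is a singular point. By rotation invariance, $K(0)=\Sp$ and $c(\theta)$ is a constant $\bar c$. Thus $h(y,T-\tau)=|y|+\bar c\tau+o(|y|+\tau)$, and $\bar c>0$ by \eqref{rate}. By monotonicity, $0$ is the only blowup point.

Let $\sigma\in(0,1)$ be small, and let $\chi(\theta)=-1-\dist(\theta,\Theta)^2$. By Proposition \ref{prop:ctrl}(iii), there is $\varphi$ with $|\ell(\varphi)-\chi(\theta)|\le\sigma$ on $\Gamma(\xi_0)$. We claim that, if $\sigma$ is small and then $\delta$ is small, the open set
$$\mathcal U=\{u_0+\eps\varphi':\ 0<\eps<\delta,\ \|\varphi'-\varphi\|<\delta\}$$
has the required properties. It suffices to consider sequences $v_n=u_0+\eps_n\varphi_n$ with $\eps_n\to0^+$ and $\varphi_n\to\varphi$.

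If $T(v_n)\ge T$ along a subsequence, Lemma \ref{lem:exp} gives $0\le\hb(0,T,v_n)/\eps_n\to\max\ell(\varphi)<0$, which is absurd. Hence $T_n=T(v_n)<T$ and $v_n\in\Oc$ for large $n$. Let $x_n$ be a blowup point for $v_n$. The Lipschitz estimate gives $h(x_n,T_n)\le C\eps_n$, and therefore $|x_n|+T-T_n\le C\eps_n$. After passing to a subsequence,
$$x_n/\eps_n\to y,\qquad(T-T_n)/\eps_n\to\tau\ge0,\qquad K(x_n)\to K_\infty\ \text{ in Hausdorff distance},$$
and $0\in\conv K_\infty$.

We use \eqref{supp} twice. First we apply it at $\xi_0$ and evaluate at $\xi_n=(x_n,T_n,v_n)$. Then we apply it at $\xi_n$, evaluate at $\xi_0$, and use the closed graph of $\Gamma$ and the inequality $c\le\bar c$ on $\Gamma(\xi_0)$. In the limit,
\begin{align}
\theta\cdot y+\bar c\tau-1-\dist(\theta,\Theta)^2&\le\sigma&&\text{for all }\theta\in\Sp,\label{lp1}\\
\theta\cdot y+\bar c\tau-1-\dist(\theta,\Theta)^2&\ge-\sigma&&\text{for all }\theta\in K_\infty.\label{lp2}
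\end{align}
Since $0\in\conv K_\infty$, \eqref{lp2} implies $\bar c\tau\ge1-\sigma$. Then \eqref{lp1} gives
$$\theta\cdot y\le2\sigma+\dist(\theta,\Theta)^2\qquad\text{on }\Sp.$$
The vertices have a vanishing linear combination with positive coefficients, so $|\theta\cdot y|\le C\sigma$ on $\Theta$. Rotate a vertex by the angle $\sqrt\sigma$ towards the component of $y$ orthogonal to it. The last display then yields $|y|\le C\sqrt\sigma$.

Now \eqref{lp1} at a vertex gives $\bar c\tau\le1+C\sqrt\sigma$, and \eqref{lp2} gives $\dist(\theta,\Theta)^2\le C\sqrt\sigma$ on $K_\infty$. The proper faces of the simplex stay away from $0$, while $0\in\conv K_\infty$. So for small $\sigma$, every vertex is also within $C\sigma^{1/4}$ of $K_\infty$. The constants depend only on $\Theta$, and the claim follows.
\end{proof}

\section{Uniform estimates up to the blowup time.}\label{sec4}

This section proves Propositions \ref{prop:sc} and \ref{prop:ctrl}.

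\subsection{A priori estimates.}
For a $C^2$ function $g$,
\begin{equation}\label{Lg}
\Lc g(u)=g'(u)\big(f(u)+(q-1)|\nabla u|^q\big)-g''(u)|\nabla u|^2-f'(u)g(u).
\end{equation}

\begin{lemma}\label{lem:grad}
Assume that $|\nabla u_0|\le MG(u_0)$, and in case (P) that $u_0\ge-M$. Then on $[0,T)$, with constants depending on the data only through $M$,
$$|P|\le C,\qquad\Lc G(u)^q\ge-CG(u)^q,\qquad\Lc1\ge-CG(u)^q.$$
In case (P), we also have $\Lc G(u)^q\ge-\sigma G(u)^q-C_\sigma$ for every $\sigma>0$.
\end{lemma}

In particular, $T<\infty$ implies $\sup u\to\infty$. Comparison with $e^{Ct}G(u)^q$ also gives $|\partial_tu|\le CG(u)^q$ near $T$, whence the equivalent form of \eqref{classO} stated in the introduction.

\begin{proof}
We have $\Lc|\nabla u|\le0$ where $\nabla u\ne0$. Write the right side of \eqref{Lg} as $\mathcal R(u,|\nabla u|)$, and suppose that $g>0$ and $\mathcal R(u,g(u))\ge0$. Then $J=|\nabla u|-g(u)$ satisfies $\Lc J\le C'J$ on $\{J>0\}$, with $C'$ locally bounded in time. So the inequality $J\le0$ is preserved.

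In case (E), take $g=L(1+e^u)^{1/q}$. Then $g''\le g'$, and
$$\mathcal R(u,g)\ge e^ug\big[\big((q-1)L^q-L^2\big)/q-1\big]\ge0$$
for large $L$. In case (P), take $g=Lw^\beta$, where $\beta=p/q$ and $w=u+u_1$. Since $u\ge-M$, we have $w\ge u_1/2$ for large $u_1$, and
$$\mathcal R(u,g)\ge g\big[\beta(q-1)L^qw^{p-1}-\beta(\beta-1)L^2w^{2\beta-2}-pw^{p-1}\big].$$
As $2\beta-2<p-1$, this is nonnegative if $L$, and then $u_1$, are large. In both cases $J\le0$ initially for large $L$, and $g\le CG$. Hence $|P|\le C$.

The other bounds are clear where $u$ is bounded above, and $\Lc1=-f'(u)$. For $u\ge2$ we have $G^q=f$ and
$$\Lc f(u)=(q-1)f'(u)|\nabla u|^q-f''(u)|\nabla u|^2.$$
In case (E), this is at least $-e^u$. In case (P) with $q>2$, it is at least $-Cu^{p-2}$. In case (P) with $q\le2$, it is nonnegative for large $u$, because $|\nabla u|^{2-q}\le Cu^{p(2-q)/q}=o(u)$.
\end{proof}

Fix $u_0\in\Oc$, with blowup time $T$. For some $\eta\in(0,\frac14)$ and $M_1>0$, we have $\partial_tu\le(1-3\eta)G^q+M_1$ near $T$. Let $C$ be the constant of Lemma \ref{lem:grad} for data near $u_0$, and let $A_1=C(1+M_1)$. Choose times
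$$t_0<t_1<T<t_2=t_0+\eta/A_1,$$
with $t_0$ close to $T$. Consider data $v\in\Xc+\R$ in a small $C^1$ neighborhood of $u_0$. The corresponding solutions, still denoted by $u$, are uniformly bounded above up to a time larger than $t_1$, and $\partial_tu\le(1-2\eta)G^q+M_1$ at time $t_0$. By Lemma \ref{lem:grad}, the function $(1-2\eta+A_1(t-t_0))G^q+M_1$ is a supersolution of $\Lc$ up to time $t_2$. Hence
\begin{equation}\label{slow}
\partial_tu\le(1-\eta)G(u)^q+M_1\qquad\text{for }t_0\le t<\min(T(v),t_2).
\end{equation}
From now on we work on this time interval, and all constants are uniform in $v$.

For small $h_0>0$, let $\varrho=\varrho(h)$ be smooth and nondecreasing, equal to $h$ for $h\le h_0$ and to $2h_0$ for $h\ge3h_0$. For $\gamma>0$, put
$$W=\varrho^\gamma+\varrho^{2\gamma}|P|^2,\qquad\Pi=\nu\big(h^\gamma+h^{-\gamma}|d|\big).$$

\begin{lemma}[\textbf{Supersolutions}]\label{lem:sup}
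We can choose $\gamma\le\min(\frac12,\frac{k-1}6)$ and $h_0$ so that the following holds.
\begin{itemize}
\item[(i)] In $\{h\le h_0\}$, we have $-\Mc W\ge\frac\gamma2\Pi$ and $m+|V|\le Ch^\gamma\Pi$.
\item[(ii)] There are functions $\Psi\asymp1$ and $\Phi\asymp1/\varrho$ such that $\Mc\Psi\ge1$ and $\Mc\Phi\ge0$ everywhere, while $\Mc\Psi\ge\frac\gamma4\Pi$ and $\Mc\Phi\ge\nu/h$ in $\{h\le h_0\}$.
\item[(iii)] $|P|^2\le1+C\varrho^\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Two computations for small $h$.} By \eqref{coef} and \eqref{M0h},
\begin{equation}\label{pow}
\Mc h^{-s}=\nu h^{-s}\big[sq-(k+(q-1)s)d+O(h^{k-1})\big].
\end{equation}
Since $\Mc P=0$, we have $\Mc_0|P|^2=2V|P|^2-2|D^2h|^2$. The cross term in $\Mc(h^\beta|P|^2)$ is bounded by $Ch^{\beta-1}|D^2h|$, so that
$$\Mc(h^\beta|P|^2)\le h^\beta\big(C\nu-|D^2h|^2\big).$$
The last identity in \eqref{coef} and Young's inequality give
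$$\nu h^{-\gamma}|d-\zeta|\le h^{2\gamma}|D^2h|^2+Ch^{-2-4\gamma}\le h^{2\gamma}|D^2h|^2+C\nu h^{2\gamma},$$
because $6\gamma\le k-1$. Combining these two inequalities,
\begin{equation}\label{bern}
-\Mc\big(h^{\beta+2\gamma}|P|^2\big)\ge\nu h^\beta\big(h^{-\gamma}|d-\zeta|-Ch^{2\gamma}\big).
\end{equation}
For $s>0$, let $\Phi_s=\varrho^{-s}(1-\varrho^{2\gamma}|P|^2)$. For small $h_0$ we have $\Phi_s\asymp\varrho^{-s}$, and by \eqref{pow} and \eqref{bern},
\begin{equation}\label{Phis}
\Mc\Phi_s\ge\nu h^{-s}\big[sq-(k+(q-1)s)\zeta-Ch^{2\gamma}\big]\qquad\text{in }\{h\le h_0\}.
\end{equation}
In $\{h\ge h_0\}$, we have $\Mc\Phi_s\ge-C$ and $\Mc(1-W)\ge-C$. Indeed, the coefficients are bounded there, and the favorable term in $|D^2h|^2$ absorbs the cross terms.

\emph{Step 2: Decay of $\zeta$.} By \eqref{slow}, $\zeta\le1-\eta/2$ for small $h$. When $s=k$, we have $k+(q-1)s=sq$. We can therefore fix $s<k$ such that $sq>(k+(q-1)s)(1-\eta/2)$, and we require $3\gamma\le k-s$. By \eqref{Phis}, $e^{A(t-t_0)}\Phi_s$ is a positive supersolution of $\Mc$ in the whole space, for small $h_0$ and large $A$. Since $\Mc\partial_th=0$, it follows that $|\partial_th|\le C\varrho^{-s}$. As $\zeta=-\partial_th/m$, we obtain
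$$|\zeta|\le Ch^{3\gamma}\qquad\text{for small }h.$$

\emph{Step 3: Proof of (i) and (ii).} We use \eqref{pow} with exponent $\gamma$, \eqref{bern} with $\beta=0$, and Step 2. After decreasing $h_0$,
$$-\Mc W\ge\nu\big[h^\gamma(\gamma q-C|d|)+h^{-\gamma}|d|-Ch^{2\gamma}\big]\ge\tfrac\gamma2\Pi\qquad\text{in }\{h\le h_0\}.$$
Also $m+|V|\le C\nu(h+h^{k-1}+|d|)\le Ch^\gamma\Pi$. This proves (i). For small $h_0$, it follows that $W\le\frac12$ everywhere, and that $\Mc(1-W)=-V-\Mc W\ge\frac\gamma4\Pi$ in $\{h\le h_0\}$. In the same region, $\Mc\Phi_1\ge\nu/h$ by \eqref{Phis}, since $q>1$. For large $A$, the functions $\Psi=e^{A(t-t_0)}(1-W)$ and $\Phi=e^{A(t-t_0)}\Phi_1$ satisfy (ii).

\emph{Step 4: Proof of (iii).} Let $J=|P|^2-1-Lh^\gamma$. For large $L$, it is negative on the parabolic boundary of $\{h\le h_0\}$. Where $J>0$, we have $d<0$ and $Lh^\gamma\le|P|^2-1\le C|d|$. Hence, by \eqref{coef} and \eqref{M0h},
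$$\Mc_0J\le2V|P|^2-L\Mc_0h^\gamma\le\nu\big(-2k|d|+C_1\gamma|d|+Ch^{k-1}\big),$$
with $C_1$ independent of $\gamma$. We require $C_1\gamma\le k$. Since $|d|\ge Lh^\gamma/C$, the right side is negative for large $L$. The maximum principle gives $J\le0$.
\end{proof}

Let $S(t,s)$ be the evolution operator of $\Mc$ on bounded continuous functions. It preserves positivity, and comparison with $\Psi$ gives the main bound of this subsection:
\begin{equation}\label{S}
\|S(t,s)\phi\|_\infty\le C\|\phi\|_\infty\qquad\text{for }t_0\le s\le t<\min(T(v),t_2).
\end{equation}

\subsection{Semiconvexity and proof of Proposition \ref{prop:sc}.}
Let $\Vc\subset\Xc$ be a small ball around $u_0$. For each direction $\omega$, the function $(x,t)\mapsto\hb'(x,t,v)\omega$ solves $\Mc\phi=0$. So \eqref{S} gives $\|\hb'\|\le C$ for $t\ge t_0$.

Let $v,v'\in\Vc$ and $\eps=\|v'-v\|_\infty$. The solutions with data $v-s$, $0\le s\le\eps$, exist at least as long as the one with data $v$, and \eqref{S} applies to them. Since $v'\ge v-\eps$, we get
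$$\hb(x,t,v')\le\hb(x,t,v-\eps)\le\hb(x,t,v)+C\eps$$
for $t\ge t_0$, as long as both solutions exist and $t<t_2$. This proves (ii).

The first two bounds in (i) follow from \eqref{slow} and Lemma \ref{lem:sup}(iii). For the third, take $s<T$ close to $T$. At time $s$, we have $u\le2$ outside a fixed ball, for all $v$ close enough to $u_0$. Since $|\partial_th|\le C$, the function $h$ stays bounded below there up to time $2T-s$. So the third bound holds once the chart is shrunk, which we do at the end of the proof.

We turn to (iii). Let $\xi=(x_*,t_*,v)$, $\xi'=(x_*+y,t_*+\tau,v')$ and $\eps=|\xi'-\xi|$. By (ii), we may assume that $\eps$ is small. Let $u,h$ correspond to $v$. Let $\bar u(x,t)$ be the value at $(x+y,t+\tau)$ of the solution with data $v'$, and define $\bar h$ accordingly. On $\R^N\times[t_1,t_*]$, put $\phi(x,t)=\hb'(x,t,v)(\xi'-\xi)$. Then
$$\Mc\phi=0,\qquad|\phi|+|\bar h-h|\le C\eps,$$
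where $\Mc$ is the operator attached to $u$. We must prove that $\bar h-h\ge\phi-C\eps^{1+\kappa}$. Below, $\kappa$ is decreased when necessary.

\emph{Step 1: The region where $h$ is much larger than $\eps$.} Let $w=(u-\bar u)/G(u)$, and let $M$ be large. Where $h\ge M\eps$, Taylor's formula gives
$$w=\bar h-h+O(\eps^2/\varrho).$$
The function $z\mapsto|z|^q$ is convex, so
$$G(u)\,\Mc w=\Lc(u-\bar u)\ge-\big[f(\bar u)-f(u)-f'(u)(\bar u-u)\big].$$
For large $u$, we have $f''\le CG^{q-2}h^{-2}$. Therefore $\Mc w\ge-C\eps^2\nu/h$ where $M\eps\le h\le h_0$. Where $h\ge h_0$, we have $\Mc w\ge-C\eps^{1+\kappa}$, because $f'$ is H\"older continuous on sets that are bounded above.

At $t=t_1$, the $C^{1,\kappa}$ regularity recalled in Section \ref{sec2} gives $|w-\phi|\le C\eps^{1+\kappa}$. On $\{h=M\eps\}$, we have $|w-\phi|\le C\eps\le C\eps^2\Phi$. By Lemma \ref{lem:sup}(ii), the function $w-\phi+C\eps^2\Phi+C\eps^{1+\kappa}\Psi$ is thus a supersolution in $\{h>M\eps\}$, nonnegative on the parabolic boundary. Hence
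\begin{equation}\label{outer}
\bar h-h\ge\phi-C\eps^2/\varrho-C\eps^{1+\kappa}\qquad\text{where }h\ge M\eps.
\end{equation}

\emph{Step 2: The inner region.} Set
$$\rho=\eps^{2/(2+\gamma)},\qquad r=\rho^{1+\gamma}=\eps^2/\rho.$$
Then $\rho\gg\eps$, and $r=\eps^{1+\gamma/(2+\gamma)}$. Estimate \eqref{outer} is already sufficient where $h\ge\rho$. In $\{h\le\rho\}$ the perturbation need not be small compared with $h$, and we use only the bounds on the first derivatives of $\bar h$.

Let $\bar h_r$ be the mollification of $\bar h$ in $x$ at scale $r$. In $\{h\le\rho\}$, Lemma \ref{lem:sup}(iii), applied to $\bar h$, gives
$$|\bar h_r-\bar h|\le Cr,\qquad|\nabla\bar h_r|\le1+C\rho^\gamma,\qquad|\Delta\bar h_r|+|\partial_t\bar h_r|\le C/r.$$
Let $Z=\bar h_r-h$, so that $|Z|\le C\eps$. By \eqref{coef} and \eqref{M0h},
$$\Mc_0Z\ge m\big[1+(q-1)|P|^q-q|P|^{q-1}\big]-C\big(\rho^\gamma m+1/r+1/h\big).$$
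The bracket is nonnegative by Young's inequality. Since $k-1\ge2\gamma$ and $h\le\rho$, we have
$$1/r+1/h\le C\rho^\gamma m=C\rho^\gamma\nu h\le C\rho\,\Pi.$$
Also $|VZ|\le C\eps\Pi$ by Lemma \ref{lem:sup}(i). Hence $\Mc Z\ge-C\rho\,\Pi$.

For small $\eps$, the function $Y=2\rho^\gamma-W$ satisfies, in $\{h\le\rho\}$,
$$0\le Y\le2\rho^\gamma,\qquad\Mc Y\ge\tfrac\gamma2\Pi-2\rho^\gamma|V|\ge\tfrac\gamma4\Pi.$$
This region does not meet $\{t=t_1\}$. On $\{h=\rho\}$, \eqref{outer} gives $Z-\phi\ge-C(r+\eps^{1+\kappa})$. The maximum principle now yields
$$Z-\phi+C\rho Y+C(r+\eps^{1+\kappa})\Psi\ge0\qquad\text{in }\{h\le\rho\}.$$
Since $\rho Y\le2r$, we conclude that $\bar h-h\ge\phi-C(r+\eps^{1+\kappa})$ everywhere. At $(x_*,t_*)$ this is \eqref{sc}, once $\kappa\le\gamma/(2+\gamma)$. \qed

\subsection{Control of the faces and proof of Proposition \ref{prop:ctrl}.}
We need two lemmas. The first says that, although its coefficients are singular, $S(t,s)$ hardly changes certain functions over a short time.

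\begin{lemma}\label{lem:short}
Let $Y$ be $1$, or $\varrho(h)$, or a function $\chi(x)\in C^2_c(\R^N)$. There is a nondecreasing function $\omega$ with $\omega(0^+)=0$, independent of $v$ and $s$, such that
$$\|S(t,s)Y(s)-Y(t)\|_\infty\le\omega(t-s).$$
\end{lemma}

\begin{proof}
By \eqref{coef} and \eqref{M0h}, $|\Mc Y|\le C(1+m+|V|)$ in all three cases. By Lemma \ref{lem:sup}, this is at most $\sigma\Mc\Psi+C_\sigma\Psi$ for every $\sigma>0$. Since $\Mc((t-s)\Psi)\ge\Psi$, comparison gives $|S(t,s)Y(s)-Y(t)|\le(\sigma+C_\sigma(t-s))\Psi$.
\end{proof}

For $\varphi\in X$, write $\phi_\varphi(x,t)=\ell_{(x,t,v)}(\varphi)$. Then $\phi_\varphi=-\psi/G(u)$, where $\Lc\psi=0$ and $\psi(0)=\varphi$. In particular, $\phi_\varphi(t)=S(t,s)\phi_\varphi(s)$.

\begin{lemma}\label{lem:dense}
For $0<s<T(v)$, the functions $\phi_\varphi(s)$, $\varphi\in X$, are dense in $C_0(\R^N)$.
\end{lemma}

\begin{proof}
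We use the following backward uniqueness theorem \cite{LM60,BT73}. Let $A\ge0$ be self-adjoint in a Hilbert space $H$. Suppose that $z\in L^2(0,\tau;D(A))\cap H^1(0,\tau;H)$ satisfies $\|z'+Az\|\le C\|(1+A)^{1/2}z\|$ almost everywhere, and that $z(\tau)=0$. Then $z\equiv0$.

Since $G(u(s))$ is bounded above and below, it is enough to prove that the functions $\psi(s)$ are dense. Let $\mu$ be a finite measure which annihilates all of them. Let $z$ solve the adjoint problem
$$-\partial_tz=\Delta z+\operatorname{div}\big(q|\nabla u|^{q-2}\nabla u\,z\big)+f'(u)z,\qquad z(s)=\mu.$$
The coefficients are bounded on $[0,s]$. By the Gaussian bounds of \cite{Aro68}, $z(t)\in L^2$ for $t<s$, and hence $z\in L^2(0,s';H^1)$ for $s'<s$. By duality, $z(0)$ annihilates $X$, so $z(0)=0$. Moreover, $\|\partial_tz+\Delta z\|_{H^{-1}}\le C\|z\|_{L^2}$. We apply the theorem, after reversing time, with $H=H^{-1}(\R^N)$ and $A=-\Delta$. It gives $z(t)=0$ for all $t<s$, whence $\mu=0$.
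\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:ctrl}}]
In each part we take $s<T$ close to $T$. We then shrink the chart to the time interval $[s,2T-s)$ and to a smaller ball of data. This does not change the constant in \eqref{S} or the function $\omega$. Put $\omega_s=\omega(2(T-s))$.

(i) Choose $s$ with $\omega_s\le\eta/2$, and let $\sigma>0$. By Lemma \ref{lem:dense}, there is $\varphi$ with $\|\phi_\varphi(s)-\chi\|_\infty<\sigma$ for the data $u_0$. By continuity, the same holds for all nearby data. Then \eqref{S} and Lemma \ref{lem:short} give $|\phi_\varphi(t)-\chi|\le C\sigma+\eta/2$, and we take $\sigma$ small.

(ii) Take $\chi\in C^2_c$ with $0\le\chi\le1$ and $\chi=1$ on $\{|x|\le R\}$. Choose $s$ with $\omega_s\le\frac12$. Since $\psi(s)>0$, there is $c_0>0$ such that $-\phi_\varphi(s)\ge2c_0\chi$ for all data near $u_0$. Hence $-\phi_\varphi(t)\ge2c_0(\chi-\frac12)$.

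(iii) Extend $\chi$ to a continuous function with compact support in $\R^N\setminus\{0\}$, and let $\sigma>0$. For $|\theta|=1$, we have $|\chi(P)-\chi(\theta)|\le\sigma+C_\sigma|P-\theta|^2$. By Lemma \ref{lem:sup}(iii),
$$|P-\theta|^2=2(1-\theta\cdot P)+|P|^2-1\le2(1-\theta\cdot P)+C\varrho^\gamma.$$
Consequently, with constants independent of $s$,
\begin{equation}\label{kor}
|\chi(P)-\chi(\theta)|\le2\sigma+2C_\sigma(1-\theta\cdot P)+C'_\sigma\varrho.
\end{equation}
The function $\chi(P(s))$ belongs to $C_0(\R^N)$. As in (i), we can choose $\varphi$ such that $\|\phi_\varphi(s)-\chi(P(s))\|_\infty<\sigma$ for all data near $u_0$.

Apply the positive operator $S(t,s)$ to \eqref{kor} at time $s$. We have $S(t,s)P(s)=P(t)$ exactly, and Lemma \ref{lem:short} applies to $1$ and to $\varrho$. We obtain, at time $t$,
$$|\phi_\varphi-\chi(\theta)|\le C\sigma+2C_\sigma(1-\theta\cdot P)+C'_\sigma\varrho+C''_\sigma\omega_s.$$
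Let $(\theta,-c,\ell)\in\Gamma(\xi_0)$, and evaluate this inequality along a sequence $\xi_n\to\xi_0$ which defines it. Then $P\to\theta$ and $\varrho\to0$, so that
$$|\ell(\varphi)-\chi(\theta)|\le C\sigma+C''_\sigma\omega_s.$$
It remains to choose first $\sigma$, then $s$, and then $\varphi$.
\end{proof}

\appendix
\section{Large initial data.}\label{app}

We prove Proposition \ref{prop:O}(i). Let $u_0=u_*+\lambda\varphi$, and let $x_*$ be a maximum point of $u_0$. Put $h_*=h(x_*,0)$, which tends to $0$ as $\lambda\to\infty$. Let
$$T_0=\int_{u_0(x_*)}^\infty\frac{ds}{f(s)}=\frac{h_*^{k+1}}{(k+1)b}$$
be the blowup time of the ODE.

\emph{Step 1: $T\le(1+o(1))T_0$.} Fix a small $\sigma>0$. The function $u_0-C\lambda^qt$ is a subsolution of \eqref{eq}. Moreover, $\lambda^qT_0$ and $\lambda h_*$ are $o(1)$ in case (E) and $o(\lambda)$ in case (P). Hence
$$h\le(1+o(1))h_*\qquad\text{for }|x-x_*|\le2h_*/\sigma,\quad t<\min(T,2T_0).$$
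On this ball, define $\hat h$ by
$$\hat h^{k+1}=(1+\sigma)h_*^{k+1}-(1-2\sigma)(k+1)bt+(\sigma|x-x_*|)^{k+1}.$$
As long as $\hat h(x_*,t)>0$, we have $|\nabla\hat h|\le\sigma$, $\Delta\hat h\le C/\hat h$ and $\partial_t\hat h=-(1-2\sigma)b\hat h^{-k}$. Since $k>1$, it follows that $\hat h$ is a supersolution of \eqref{eqh} for large $\lambda$. It lies above $h$ on the parabolic boundary. Therefore $T\le\frac{1+\sigma}{1-2\sigma}T_0$.

\emph{Step 2: An inequality for the data.} In case (E), let $g=1$ and $\tilde f=f$. In case (P), where $u>0$, let $g(u)=u/(p-1)$ and $\tilde f=G^q$. By \eqref{Lg}, $\Lc g(u)\ge-f(u)$ in both cases. There are a neighborhood $\mathcal N$ of the maximum set of $\varphi$ and a constant $c>0$ such that, for large $\lambda$,
$$\Delta u_0\le-c\lambda\ \text{ on }\mathcal N,\qquad T_0f(u_0)\le g(u_0)\ \text{ on }\mathcal N,\qquad T_0f(u_0)\le(1-2c)g(u_0)\ \text{ off }\mathcal N.$$
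Put $\mu=\mu_0\lambda/g(\lambda)$. Then $\mu g(u_0)$ equals $\mu_0\lambda$ in case (E) and $\mu_0\lambda\varphi$ in case (P). In both cases, $\Delta u_0\le C\mu g(u_0)/\mu_0$. Taking first $\mu_0$ large and then $\delta\in(0,1)$ small, independently of $\lambda$, we get
\begin{equation}\label{init}
\Delta u_0\le\mu\big(g(u_0)-(1+\delta)T_0f(u_0)\big)\qquad\text{in }\R^N.
\end{equation}

\emph{Step 3: Conclusion.} For large $\lambda$, we have $\Lc\tilde f(u)\ge-\frac{\mu\delta}8\tilde f(u)-C_2$, with $C_2$ independent of $\lambda$. In case (E) this holds with $C_2=0$, because $\Lc e^u\ge-e^u$ and $\mu\to\infty$. In case (P) it follows from Lemma \ref{lem:grad}, because $|\nabla u_0|\le Cu_0\le CG(u_0)$. Define
$$Z=\alpha(t)\tilde f(u)+\mu g(u)+C_2t,\qquad\alpha(t)=1-\mu(1+\delta)T_0+\mu(1+\tfrac\delta4)t.$$
By Step 1, $T\le(1+\frac\delta4)T_0$ for large $\lambda$. Since $\mu T_0\to0$, we have $0\le\alpha(t)\le\alpha(T)<1$ on $[0,T]$. Thus
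$$\Lc Z\ge\tfrac{\mu\delta}8\tilde f(u)-C_2tf'(u)\ge0.$$
By \eqref{init}, $\partial_tu\le Z$ at $t=0$, and hence on $[0,T)$. As $\alpha(T)<1$ and $g(u)=o(f(u))$ for large $u$, this gives \eqref{classO}. \qed

\end{document}
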